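\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Sharp asymptotics for logarithmic Sobolev\\ constants of multislices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multislice is the set of words of length $n$ with prescribed letter counts.
Its logarithmic Sobolev constant $\tau$ under transpositions has been known up
to a constant factor. We determine $\tau$ up to a factor $1+O(1/\log n)$,
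uniformly in the number of letters and in their counts. The explicit leading
term is also the exact constant in the edge-isoperimetric inequality of the
multislice. For random transpositions we go further and prove
\[
 \binom n2\tau=\log n!+\log n-\frac52+\frac1{\log n}+O\Big(\frac1{\log^2n}\Big),
\]
and for the Bernoulli--Laplace model we find the first correction. The leading
term is attained on an orbit of a Young subgroup, which is selected by a
hierarchical clustering of the letters. The corrections come from an effective
operator on the first orbits around a point. A confinement estimate and a
localization formula justify this reduction inside the full nonlinear problem.
\end{abstract}

\section{Introduction and main results}

Logarithmic Sobolev inequalities bound an entropy by an energy. The model case
is the inequality of Gross \cite{Gross},
\[
 \int f^2\log f^2\,d\gamma\leq2\int|\nabla f|^2d\gamma,
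 \qquad\int f^2d\gamma=1,
\]
for the standard Gaussian measure $\gamma$. For a finite Markov chain, the best
constant in the corresponding inequality governs hypercontractivity, mixing
times and the expansion of small sets \cite{DSC}. It is the value of a
non-convex variational problem, and outside product spaces it is known in few
cases, even asymptotically.

We study the standard examples with a conservation law. Let
$\kappa=(\kappa_1,\dots,\kappa_L)$ consist of $L\geq2$ positive integers with
sum $n$. The \emph{multislice} $X_\kappa$ is the set of words
$x\in\{1,\dots,L\}^n$ in which the letter $a$ occurs $\kappa_a$ times. Two words
are adjacent if they differ by the exchange of two distinct letters. This graph
is regular of degree $D_\kappa=\sum_{a<b}\kappa_a\kappa_b$. For a probability
measure $\mu$ on $X_\kappa$ with Shannon entropy $H(\mu)$, put
\[
 \Ent(\mu)=\log|X_\kappa|-H(\mu),\qquad
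 \cE(\mu)=\sum_{\{x,y\}}\Big(\sqrt{\mu(x)}-\sqrt{\mu(y)}\Big)^2,
\]
where the sum runs over edges. The logarithmic Sobolev constant is
\begin{equation}\label{eq:tau}
 \tau(\kappa)=\sup_{\mu\ \text{not uniform}}\frac{\Ent(\mu)}{\cE(\mu)}.
\end{equation}
The case $\kappa=(1,\dots,1)$ is the random transposition walk on the symmetric
group $S_n$. The case $\kappa=(k,n-k)$ is the Bernoulli--Laplace model on a slice
of the cube.

The problem of finding $\tau(\kappa)$ goes back to Diaconis and Saloff-Coste
\cite{DSC}, who solved it for $\kappa=(1,n-1)$. The order of magnitude in the two
classical cases was obtained in \cite{DSC} and by Lee and Yau \cite{LY}. Filmus,
O'Donnell and Wu \cite{FOW} treated general multislices. Salez \cite{Salez} then
proved their conjecture on the order of magnitude, in the form
\[
 \log\frac n{\min_a\kappa_a}\leq n\,\tau(\kappa)
 \leq\frac4{\log2}\log\frac n{\min_a\kappa_a}.
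\]
For $S_n$ and for two letters, Bristiel and Caputo \cite{BC} found the best
constant in a related inequality, in which each edge contributes a two-point
entropy. Their results give
\[
 \frac{\log|X_\kappa|}{D_\kappa}\leq\tau(\kappa)
 \leq\frac1{\log2}\cdot\frac{\log|X_\kappa|}{D_\kappa}
\]
in those two cases. The left side is the value of \eqref{eq:tau} at a point mass.

These estimates leave the leading coefficient undetermined. For the middle slice
they place $n\tau$ asymptotically between $4\log2$ and $4$. For general $\kappa$
point masses cannot give the answer: when $\kappa=(1,m,m)$, it is better by a
factor of order $\log n$ to fix only the position of the rare letter.

Our first result removes the gap for all $\kappa$. Order the counts so that
$\kappa_1\leq\dots\leq\kappa_L$, write $s_j=\kappa_1+\dots+\kappa_j$, and set
\begin{equation}\label{eq:rho}
 \rho(\kappa)=\max_{1\leq j<L}\
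 \frac{\log\dfrac{n!}{\kappa_1!\cdots\kappa_j!\,(n-s_j)!}}
 {\sum_{a\leq j}\kappa_a(n-s_a)}.
\end{equation}

\begin{theorem}\label{thm:leading}
There is an absolute constant $C$ such that, for every $\kappa$,
\begin{equation}\label{eq:leading}
 \rho(\kappa)\leq\tau(\kappa)\leq\Big(1+\frac C{\log n}\Big)\rho(\kappa).
\end{equation}
For two letters, $C/\log n$ can be replaced by $9n^{-1/3}$. Moreover, if
$\partial S$ denotes the set of edges leaving $S$, then
\begin{equation}\label{eq:iso}
 \min_{\varnothing\ne S\subsetneq X_\kappa}
 \frac{|\partial S|}{|S|\log(|X_\kappa|/|S|)}=\frac1{\rho(\kappa)}.
\end{equation}
\end{theorem}

For example, $n\tau\to4\log2$ on the middle slice. For a fixed number $L$ of
equally frequent letters, $n\tau\to2L\log L/(L-1)$.

The second result gives the next orders in the two classical cases. Let
$h(p)=-p\log p-(1-p)\log(1-p)$.

\begin{theorem}\label{thm:corrections}
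\textnormal{(i)} Let $z_n>1$ solve $z-\log z=\log n-\log(\log n-1)$. For random
transpositions, as $n\to\infty$,
\begin{equation}\label{eq:Sn}
 \binom n2\tau(1,\dots,1)=\log n!+\gamma_n+O(n^{-1/4}),
\end{equation}
where
\begin{equation}\label{eq:gamma}
 \gamma_n=(\log n-1)^2\,\frac{2z_n-1}{2z_n^2}
 =\log n-\frac52+\frac1{\log n}+O\Big(\frac1{\log^2n}\Big).
\end{equation}

\noindent\textnormal{(ii)} Fix $p_0\in(0,1/2)$. Uniformly for
$p=k/n\in[p_0,1-p_0]$, as $n\to\infty$,
\begin{equation}\label{eq:BL}
 k(n-k)\,\tau(k,n-k)=\log\binom nk+\frac{h(p)^2+o(1)}{2p(1-p)\log n}.
\end{equation}
\end{theorem}

To our knowledge both theorems are new, with two qualifications. For $S_n$ and
for two letters, \eqref{eq:iso} follows from \cite{BC}. For $S_n$, the leading
coefficient alone can be extracted from the induction of \cite{LY} by inserting
the exact constant of the complete graph.

The two corrections arise differently. On a slice, a mass of order
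$\log^{-2}n$ moves from a point to its neighbours, and \eqref{eq:BL} is a
second-order energy shift. On $S_n$, a positive fraction of the mass moves. All
the conjugacy classes of products of disjoint transpositions then contribute,
with approximately Poisson weights.

The plan of the proof comes from Lizama's analysis of discrete Hardy--Rellich
constants in high dimension \cite{Lizama}. There the leading term is the value of
the quotient on a single orbit, and the corrections are computed on a few nearby
orbits. A dimension-uniform gap and a residual estimate show that the remaining
orbits are negligible. Two features of \eqref{eq:tau} require changes to this
scheme. The problem is nonlinear, so the spectral tools of \cite{Lizama} are
replaced by a localization formula and the concavity of entropy. Also, no origin
is given. We must produce a point near which almost extremal measures
concentrate, and we do so by keeping a remainder term in the induction of Lee and
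Yau.

Section~2 sets up the variational problem. Section~3 treats two letters, and
Section~4 deduces Theorem~\ref{thm:leading}. Section~5 computes the corrections
near a point, Section~6 proves confinement, and Section~7 completes the proof of
Theorem~\ref{thm:corrections}.

\section{Variational framework and orbit measures}

The letters $C,c$ denote positive constants. They are absolute, except in
statements restricted to $p\in[p_0,1-p_0]$, where they may depend on $p_0$. We
drop the index $\kappa$ when it is clear.

Along with $\cE$ we use $\cI(\mu)=\sum_{\{x,y\}}|\mu(x)-\mu(y)|$. The symbol
$\Psi$ stands for either functional, and $\psi(s,t)$ for the corresponding
function $(\sqrt s-\sqrt t)^2$ or $|s-t|$. Since $\psi$ is convex and homogeneous
of degree one,
\begin{equation}\label{eq:subadd}
 \psi\Big(\sum_rs_r,\sum_rt_r\Big)\leq\sum_r\psi(s_r,t_r).
\end{equation}
We write $\Psi_i$ for the part of $\Psi$ carried by the edges that change
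position $i$. Thus $\sum_i\Psi_i=2\Psi$.

We use the chain rule in the following form. For a map $\pi$ on $X$, the quantity
$\Ent(\mu)$ is a sum of two terms. The first is the relative entropy of $\pi\mu$
with respect to the image of the uniform measure. The second is the average of
$\Ent$ over the conditional laws on the fibres of $\pi$. If $\Ent\leq B\Psi$ on
each fibre, then by homogeneity the second term is at most $B$ times the part of
$\Psi(\mu)$ carried by the edges inside fibres.

Let $A$ be the adjacency matrix, and define
\[
 \lambda(\mu)=\ip{\sqrt\mu}{A\sqrt\mu}=D-\cE(\mu)\geq0,\qquad
 \cF_\alpha(\mu)=\lambda(\mu)-\alpha H(\mu).
\]
The corrections in Theorem~\ref{thm:corrections} are values of the \emph{excess}
\[
 \Theta(\kappa)=D_\kappa\,\tau(\kappa)-\log|X_\kappa|,
\]
which is non-negative by testing on a point mass. For $\alpha=1/\tau$ we have
\begin{equation}\label{eq:F}
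 \cF_\alpha(\mu)=\alpha\Theta-\big(\cE(\mu)-\alpha\Ent(\mu)\big)\leq\alpha\Theta.
\end{equation}

Let $P$ be a partition of the alphabet. Identifying the letters in each block
defines a map $\pi_P$ from $X_\kappa$ onto a multislice $X_P$, of degree $D_P$.
Its fibres are orbits of Young subgroups. These orbits supply the usual test
measures, and we first find the best one.

\begin{lemma}\label{lem:orbits}
The number $\rho(\kappa)$ is the maximum of $\log|X_P|/D_P$ over partitions with
at least two blocks. If all $\kappa_a$ are equal, the maximum is attained at the
partition into singletons. The uniform measure on a fibre of $\pi_P$ satisfies
$\Ent=\log|X_P|$ and $\cE=\cI=D_P$.
\end{lemma}

\begin{proof}
The last statement holds because every point of a fibre has $D_P$ neighbours
outside it.

Let $\rho$ be the maximum, attained at $P$. The function
$P'\mapsto\log|X_{P'}|-\rho D_{P'}$ is non-positive on all partitions, including
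the trivial one, and it vanishes at $P$. Merging two blocks with total counts $k$
and $m$ changes it by $km(\rho-b(k,m))$, where
\[
 b(k,m)=\frac1{km}\log\binom{k+m}k=\frac1{km}\sum_{i=1}^k\log\Big(1+\frac mi\Big).
\]
The function $b$ is symmetric and strictly decreasing in each variable.

Suppose that a block of $P$ contains a letter of count $k$, together with further
letters of total count $m>0$. Let $r$ be the count of any other block. Splitting
the first block, and merging the two blocks, give
\[
 b(k,m)\leq\rho\leq b(r,k+m)<b(r,m).
\]
Hence $k>r$. So at most one block is not a singleton, and its letters are
strictly more frequent than all the others. This proves the first two statements.
\end{proof}

\section{The two-letter inequality}

Let $\kappa=(k,m)$, and identify $X$ with the family of $k$-subsets of
$\{1,\dots,n\}$. Then $D=km$. Put $p=k/n$ and, for a probability measure $\mu$,
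\begin{gather*}
 u_i=\mu\{x:i\in x\},\qquad\phi_i=\sqrt{u_i(1-u_i)},\qquad\Phi=\sum_i\phi_i,\\
 \sigma=\frac{\Phi^2}D,\qquad\bar h=\frac1n\sum_ih(u_i).
\end{gather*}
Since $\sum_iu_i=k$, concavity gives $0\leq\sigma\leq1$. We compare both the
entropy and the energy with $1-\sigma$.

The first comparison refines a known bound between conditional entropy and the
Bhattacharyya parameter \cite{Arikan}. The convexity used in its proof also
underlies \cite{Sam}.

\begin{lemma}\label{lem:meanfield}
We have $h(p)-\bar h\leq(1-\sigma)\big(h(p)-c\,p^2(1-p)^2\sigma\big)$.
\end{lemma}

\begin{proof}
Write $h(u)=\eta(s)$ with $s=\sqrt{u(1-u)}\in[0,1/2]$. The substitution
$u=(1+e^{2t})^{-1}$, $t>0$, gives
\[
 s=\frac1{2\cosh t},\qquad\eta'(s)=\frac{2t}{\sinh t},\qquad
 g(s):=\frac{\eta'(s)}s=4t\coth t.
\]
Thus $\eta$ is convex. The derivative of $g$ with respect to $s^2$ equals
$-8(\sinh t\cosh t-t)\coth^3t$. It is negative, with limits $-16/3$ at $t=0$ and
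$-\infty$ at $t=\infty$, so it is bounded above by a negative constant. Therefore
$\eta(s)/s^2=\int_0^1v\,g(vs)\,dv$ has derivative at most $-c$ with respect to
$s^2$. Since $(\Phi/n)^2=\sigma p(1-p)$, Jensen's inequality yields
\[
 \bar h\geq\eta(\Phi/n)
 \geq\sigma p(1-p)\Big(\frac{h(p)}{p(1-p)}+c(1-\sigma)p(1-p)\Big).\qedhere
\]
\end{proof}

The second comparison is asymptotically an equality for conditioned product
measures. It holds for every $\mu$, with a small relative error.

\begin{lemma}\label{lem:energy}
We have $D(1-\sigma)\leq\cI(\mu)$ and $D(1-\sigma)\leq(1+\varepsilon)\cE(\mu)$,
where
\[
 \varepsilon=\min\Big\{2D^{-1/3},\ \frac4{\min(k,m)}\Big\}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:subadd}, the edges that exchange positions $i$ and $j$ contribute to
$\cI$ at least
\[
 |u_i-u_j|\geq\Big(\sqrt{u_i(1-u_j)}-\sqrt{u_j(1-u_i)}\Big)^2.
\]
The sum of the right side over $i<j$ is $km-\Phi^2$. This is the first claim.

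For the second, let $f=\sqrt\mu$ and $\lambda=\lambda(\mu)$, and fix $i$. Let
$f^0$ and $f^1$ be the restrictions of $f$ to $\{i\notin x\}$ and $\{i\in x\}$.
We regard them as functions on the $k$-subsets and on the $(k-1)$-subsets of the
other $n-1$ positions. Let $\cE^0,\cE^1$ be their energies, so that
$\cE^0+\cE^1=\cE-\cE_i$. Let $\partial$ be the inclusion operator,
$(\partial f^0)(y)=\sum_{x\supset y}f^0(x)$. On the respective slices we have
$\partial^*\partial=k+A$ and $\partial\partial^*=m+A$. Hence
\[
 \norm{\partial f^0}^2=D(1-u_i)-\cE^0,\qquad
 \norm{\partial^*f^1}^2=Du_i-\cE^1.
\]
Put $\beta_i=\ip{f^1}{\partial f^0}$. Every edge changes two positions, so
$\sum_i\beta_i=\lambda$. The Cauchy--Schwarz inequality gives
\[
 \beta_i^2\leq u_i\big(D(1-u_i)-\cE^0\big),\qquad
 \beta_i^2\leq(1-u_i)\big(Du_i-\cE^1\big).
\]
Averaging with weights $1-u_i$ and $u_i$, we get
$\beta_i^2\leq\phi_i^2(\lambda+\cE_i)$. A second use of Cauchy--Schwarz gives
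\[
 \lambda^2\leq\Phi\sum_i\phi_i(\lambda+\cE_i)
 \leq\Phi^2\lambda+\min\{\Phi\cE,\ \Phi^2n\},
\]
because $\phi_i\leq1/2$, $\sum_i\cE_i=2\cE$ and $\cE_i\leq n$.

Let $\Delta=\lambda-\Phi^2$, so that $D(1-\sigma)=\cE+\Delta$. We may assume
$\Delta>0$. Then $\Phi^2<\lambda$, and the last display implies
\[
 \Delta\leq\min\{\lambda,\ n,\ \cE/\sqrt\lambda\}.
\]
If $\lambda\geq D^{2/3}/2$, the third bound gives $\Delta\leq2D^{-1/3}\cE$.
Otherwise $\cE\geq D/2$, and the first bound gives the same conclusion.
Similarly, if $\lambda\geq D/2$, then $\Delta\leq\sqrt{2/D}\,\cE$, and otherwise
$\Delta\leq2n\cE/D$. Both are at most $4\cE/\min(k,m)$.
\end{proof}

Let $T_\Psi(k,m)$ be the best constant in $\Ent\leq T_\Psi(k,m)\Psi/(km)$ on
$X_{(k,m)}$, with $T_\Psi=0$ if $km=0$. Thus
$T_\cE(k,m)=\log\binom nk+\Theta(k,m)$. The two lemmas close the induction of
\cite{LY} without loss of a constant factor.

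\begin{proposition}\label{prop:two}
We have $T_\cI(k,m)\leq\log\binom nk$. Moreover,
\begin{equation}\label{eq:Thetatwo}
 \Theta(k,m)\leq\frac92n^{2/3}h(p)\leq9n^{-1/3}\log\binom nk,
 \qquad\Theta(k,m)\leq C\log^2n.
\end{equation}
\end{proposition}

\begin{proof}
Apply the chain rule to the indicator of $i\in x$, and average over $i$. An edge
lies inside $\{i\in x\}$ for $k-1$ values of $i$, and inside $\{i\notin x\}$ for
$m-1$ values. Hence
\begin{equation}\label{eq:rectwo}
 \Ent(\mu)\leq h(p)-\bar h+
 \frac{\Psi(\mu)}D\big[pT_\Psi(k-1,m)+(1-p)T_\Psi(k,m-1)\big].
\end{equation}
By Lemmas~\ref{lem:meanfield} and~\ref{lem:energy}, $h(p)-\bar h$ is at most
$h(p)\cI/D$, and also at most $(1+\varepsilon)h(p)\cE/D$. The identity
\begin{equation}\label{eq:binom}
 \log\binom nk=h(p)+p\log\binom{n-1}{k-1}+(1-p)\log\binom{n-1}k
\end{equation}
now gives the claim for $\cI$ by induction. It also gives
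\[
 \Theta(k,m)\leq p\,\Theta(k-1,m)+(1-p)\Theta(k,m-1)+\varepsilon h(p).
\]

We have $\varepsilon\leq3n^{-1/3}$. By concavity,
$p\,h(\frac{k-1}{n-1})+(1-p)h(\frac k{n-1})\leq h(p)$. Since
$n^{2/3}-(n-1)^{2/3}\geq\frac23n^{-1/3}$, the first bound in
\eqref{eq:Thetatwo} follows by induction. The second follows from
\begin{equation}\label{eq:half}
 nh(p)=k\log\frac nk+m\log\frac nm\leq2\log\binom nk.
\end{equation}
The third follows by summing the estimate $\varepsilon h(p)\leq4\log(en)/n$.
\end{proof}

\section{Selection of the extremal orbit}

A multislice can be built from two-letter slices in many ways, one for each order
of merging the letters. We let the measure choose the order, by the
average-linkage rule of cluster analysis \cite{SM}.

For a partition $P$, let $W_\Psi(P)$ be the largest value of
$\sum T_\Psi(k,m)$ over all ways of merging the blocks of $P$, two at a time,
into a single block. The sum has one term for each merger, and $k,m$ are the
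total counts of the two blocks merged.

\begin{proposition}\label{prop:cluster}
For every probability measure $\mu$ on $X_\kappa$,
\[
 \Ent(\mu)\leq\Psi(\mu)\max_P\frac{W_\Psi(P)}{D_P},
\]
where $P$ ranges over the partitions with at least two blocks.
\end{proposition}

\begin{proof}
For disjoint sets $U,V$ of letters, with total counts $\kappa_U,\kappa_V$, let
$\Psi_{UV}$ be the part of $\Psi(\mu)$ carried by exchanges of a letter of $U$
with a letter of $V$. Put $d(U,V)=\Psi_{UV}/(\kappa_U\kappa_V)$.

Let $P_0$ be the partition into singletons. For $1\leq t<L$, obtain $P_t$ from
$P_{t-1}$ by merging two blocks $U_t,V_t$ for which $d$ is smallest. Write
$k_t,m_t$ for their counts and $d_t=d(U_t,V_t)$. Since $d(U\cup V,Y)$ is a convex
combination of $d(U,Y)$ and $d(V,Y)$, we have
\[
 0=:d_0\leq d_1\leq\dots\leq d_{L-1}.
\]

Let $\mu_t=\pi_{P_t}\mu$. The fibres of $X_{P_{t-1}}\to X_{P_t}$ are copies of
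$X_{(k_t,m_t)}$, whose edges exchange the letters $U_t$ and $V_t$. If such an
edge $\{y,y'\}$ exchanges positions $i$ and $j$, then the same exchange maps the
preimage of $y$ in $X_\kappa$ bijectively onto that of $y'$. By
\eqref{eq:subadd}, these edges contribute at most $\Psi_{U_tV_t}$ to
$\Psi(\mu_{t-1})$. The chain rule therefore gives
\[
 \Ent(\mu_{t-1})-\Ent(\mu_t)\leq T_\Psi(k_t,m_t)\,d_t.
\]
Sum over $t$, and then sum by parts:
\[
 \Ent(\mu)\leq\sum_s(d_s-d_{s-1})\sum_{t\geq s}T_\Psi(k_t,m_t)
 \leq\sum_s(d_s-d_{s-1})W_\Psi(P_{s-1}).
\]
Each pair of letters is joined at exactly one merger, so in the same way
\[
 \Psi(\mu)=\sum_tk_tm_td_t=\sum_s(d_s-d_{s-1})D_{P_{s-1}}.
\]
The weights $d_s-d_{s-1}$ are non-negative, and the claim follows.
\end{proof}

It remains to insert the two-letter constants.

\begin{proof}[Proof of Theorem~\ref{thm:leading}]
For any order of mergers, the binomial coefficients $\binom{k+m}k$ multiply to
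$|X_P|$. Hence $W_\cI(P)\leq\log|X_P|$ by Proposition~\ref{prop:two}, and
Proposition~\ref{prop:cluster} gives $\Ent\leq\rho\,\cI$. For the uniform measure
on $S$, this says $|S|\log(|X|/|S|)\leq\rho|\partial S|$.
Lemma~\ref{lem:orbits} provides a set with equality, which proves \eqref{eq:iso}.
It also gives $\tau\geq\rho$.

Next, $h(p)\leq C(p^{2/3}+(1-p)^{2/3}-1)$. So \eqref{eq:Thetatwo} implies
\[
 \Theta(k,m)\leq C\big(k^{2/3}+m^{2/3}-(k+m)^{2/3}\big).
\]
This bound telescopes. If the blocks of $P$ have counts
$r_1\geq r_2\geq\cdots$, then
\[
 W_\cE(P)\leq\log|X_P|+C\sum_{a\geq2}r_a^{2/3}.
\]
Inequality \eqref{eq:half} also telescopes, and gives
$\log|X_P|\geq\frac12\sum_ar_a\log(n/r_a)$. For $1\leq r\leq n/2$ we have
$r^{1/3}\log(n/r)\geq c\log n$, as one sees by separating the cases
$r\leq\sqrt n$ and $r>\sqrt n$. Therefore
$W_\cE(P)\leq(1+C/\log n)\log|X_P|$, and Proposition~\ref{prop:cluster} proves
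\eqref{eq:leading}. The bound for two letters is \eqref{eq:Thetatwo}.
\end{proof}

\section{The effective operator on the first orbits}

Fix a word $x_0$, and let $\ell(x)$ be the number of positions at which $x$
differs from $x_0$. Along an edge, $\ell$ changes by at most two. Let $A_R$ be
the compression of $A$ to $\{\ell\leq R\}$. Let $\cM_R(\alpha)$ be the maximum of
$\cF_\alpha$ over the measures supported in that set. By transitivity,
$\norm{A_R}$ and $\cM_R(\alpha)$ do not depend on $x_0$.

We shall use one consequence of the Schur test. If a set of edges can be oriented
with out-degrees at most $a$ and in-degrees at most $b$, then its adjacency
matrix has norm at most $2\sqrt{ab}$.

For $S_n$, the effective problem splits into copies of a two-point problem, whose
value is
\[
 \omega(\alpha)=\max_{0\leq v\leq1}\big(2\sqrt{v(1-v)}-\alpha h(v)\big).
\]

\begin{lemma}\label{lem:omega}
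For large $\alpha$, let $z>1$ solve $e^z/z=2\alpha$, and put $\theta=e^{-z}$. Then
\[
 \omega(\alpha)=2\theta-\alpha\theta^2(1+2z)+O(\alpha^{-3})
 =\frac{2z-1}{4\alpha z^2}+O(\alpha^{-3}).
\]
\end{lemma}

\begin{proof}
We may take $v\leq1/2$. Then $h(v)\geq v\log2$, so the expression to be maximized
is negative unless $y=\sqrt v\leq3/\alpha$. In that range it equals
$2y-\alpha y^2(1+2\log(1/y))+O(\alpha^{-3})$. The main term has the decreasing
derivative $2-4\alpha y\log(1/y)$, which vanishes at $y=\theta=1/(2\alpha z)$.
\end{proof}

Near the identity of $S_n$, the dominant edges create or remove a cycle of length
two.

\begin{proposition}\label{prop:localSn}
Let $X=S_n$, $\alpha\asymp n/\log n$ and $1\leq R\leq3n^{1/5}$. Then
$\norm{A_R}\leq Cn\sqrt R$, and
\[
 \max_\mu\cF_\alpha(\mu)\geq D\omega(\alpha)-O(1),\qquad
 \cM_R(\alpha)\leq D\omega(\alpha)+O(n^{7/10}).
\]
\end{proposition}

\begin{proof}
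Take $x_0$ to be the identity, so that $\ell$ counts the points moved. Split the
edges in $\{\ell\leq R\}$ according to the change of $\ell$.

An edge that preserves $\ell$ exchanges two moved points, so these edges have
norm at most $R^2$. Orient the other edges towards larger $\ell$. Those that
change $\ell$ by one have out-degree at most $nR$ and in-degree at most $R$, and
thus norm at most $2\sqrt n\,R$. Those that change $\ell$ by two add a $2$-cycle
on two fixed points. They have out-degree at most $D$ and in-degree at most $R$.
This proves the bound on $\norm{A_R}$. It also shows that the first two classes
contribute $O(n^{7/10})$ to $\lambda(\mu)$.

The edges of the third class leave all cycles of length at least three unchanged.
Once those cycles are fixed, a permutation is determined by its set of
$2$-cycles. This set is a vertex of the cube $\{0,1\}^D$, and the edges in
question are edges of the cube.

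For a probability measure $\nu$ on the cube, let $v_i$ be the conditional
probability that the $i$th coordinate is $1$, given the earlier coordinates.
Cauchy--Schwarz and the chain rule give
\[
 \ip{\sqrt\nu}{A_{\rm cube}\sqrt\nu}\leq\sum_i\E\,2\sqrt{v_i(1-v_i)}
 \leq\sum_i\big(\alpha\,\E h(v_i)+\omega(\alpha)\big)
 =\alpha H(\nu)+D\omega(\alpha).
\]
This is a form of Samorodnitsky's inequality \cite{Sam}. Apply it to the laws of
$\mu$ conditioned on the long cycles, and average. Conditioning does not increase
the average entropy, so the bound on $\cM_R$ follows.

For the lower bound, take $\theta$ from Lemma~\ref{lem:omega}, and note that
$\theta\asymp1/n$. Let $\mu(x)=\theta^{2j}/Z$ if $x$ is a product of $j\geq0$
disjoint transpositions, and $\mu(x)=0$ otherwise. There are at most $D^j/j!$
such products, so $\log Z\leq D\theta^2$. Each has $j$ neighbours in the
preceding class and $\binom{n-2j}2$ in the next. Counting the edges from both
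ends gives $\E j=\theta^2\,\E\binom{n-2j}2$. Hence $\E j\leq D\theta^2=O(1)$, and
then $\E j=D\theta^2+O(1/n)$. It follows that
\[
 \lambda(\mu)=\frac2\theta\E j=2D\theta+O(1),\qquad
 H(\mu)=\log Z+2z\,\E j\leq D\theta^2(1+2z).
\]
Lemma~\ref{lem:omega} completes the proof.
\end{proof}

On a slice, the centre and its first shell suffice.

\begin{proposition}\label{prop:localBL}
Let $\kappa=(k,m)$ with $p\in[p_0,1-p_0]$. Let $\alpha\asymp n$ and
$1\leq R\leq3\log^6n$. Then $\norm{A_R}\leq CnR$, and
\[
 \max_\mu\cF_\alpha(\mu)\geq(1-o(1))\frac D{2\alpha\log n},\qquad
 \cM_R(\alpha)\leq(1+o(1))\frac D{2\alpha\log n}.
\]
\end{proposition}

\begin{proof}
For the lower bound, spread the mass $q=D/(2\alpha\log n)^2\asymp\log^{-2}n$
uniformly over the neighbours of $x_0$, and leave the rest at $x_0$. Then
$\lambda\geq2\sqrt{q(1-q)D}$ and $H=h(q)+q\log D=(2+o(1))q\log n$. This gives the
claim.

Now write $x=(a,b)$, where $a=x_0\setminus x$ and $b=x\setminus x_0$, so that
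$|a|=|b|=\ell(x)/2$. An edge moves an element of $a$, moves an element of $b$, or
changes the size of both by one. The first two kinds have total degree at most
$nR$. The third has out-degree at most $D$ and in-degree at most $R^2$. Hence
$\norm{A_R}\leq CnR$.

Let $\mu$ be supported in $\{\ell\leq R\}$, and extend $f=\sqrt\mu$ by zero to all
pairs $a\subset x_0$, $b\subset x_0^c$. Let $\partial_1,\partial_2$ be the
inclusion operators in the two variables, as in Lemma~\ref{lem:energy}. They
commute, and
\begin{gather*}
 \lambda(\mu)\leq\norm{\partial_1f}^2+\norm{\partial_2f}^2
 +2\ip f{\partial_1\partial_2f},\\
 \norm{\partial_1^*f}^2\leq k+\norm{\partial_1f}^2,\qquad
 \norm{\partial_2^*f}^2\leq m+\norm{\partial_2f}^2.
\end{gather*}
Given $b$ with $|b|=j\geq1$, the variable $a$ ranges over $X_{(j,k-j)}$. For any
law $\nu$ on this slice, \eqref{eq:Thetatwo} gives
\[
 \lambda(\nu)\leq\frac{j(k-j)}{T_\cE(j,k-j)}\big(H(\nu)+\Theta(j,k-j)\big)
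 \leq\frac k{\log(k/j)}H(\nu)+9jk^{2/3}.
\]
Since $\partial_1^*\partial_1=j+A$ there, averaging over $b$ yields
$\norm{\partial_1f}^2\leq kt_1$. Likewise $\norm{\partial_2f}^2\leq mt_2$. Here,
for some $\epsilon_n\to0$,
\[
 t_1=\frac{1+\epsilon_n}{\log n}H(a\mid b)+n^{-1/4},\qquad
 t_2=\frac{1+\epsilon_n}{\log n}H(b\mid a)+n^{-1/4}.
\]
Put $t=(t_1+t_2)/2$. The cross term is bounded both by
$\norm{\partial_1^*f}\norm{\partial_2f}$ and by
$\norm{\partial_2^*f}\norm{\partial_1f}$. Taking the geometric mean,
\[
 \ip f{\partial_1\partial_2f}\leq\sqrt D\,\big(t_1t_2(1+t_1)(1+t_2)\big)^{1/4}
 \leq\sqrt{Dt(1+t)}.
\]
Thus $\lambda(\mu)\leq2\sqrt{Dt}+3nt$. Since
$H(\mu)\geq H(a\mid b)+H(b\mid a)$, we obtain
\[
 \cF_\alpha(\mu)\leq2\sqrt{Dt}-(2-o(1))\,\alpha t\log n+O(n^{3/4}\log n).
\]
Completing the square in $\sqrt t$ proves the upper bound.
\end{proof}

\section{The one-site gap and confinement}

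To use these computations we need a centre. The relevant quantity is
\[
 Q(\mu)=\sum_{i=1}^nq_i,\qquad q_i=1-\max_a\mu\{x:x_i=a\}.
\]
On slices, the remainder in Lemma~\ref{lem:meanfield} will control $Q$. On $S_n$
we need the following remainder in the inequality for the complete graph.

\begin{lemma}\label{lem:complete}
Let $n\geq4$, and let $u$ be a probability vector on $n$ points. Put
$q=1-\max_au_a$ and $s=n^{-1}(\sum_a\sqrt{u_a})^2$. Then
\[
 \log n-H(u)\leq(1-s)\Big(\log n-\frac q2+\frac{C\log^2n}n\Big).
\]
\end{lemma}

\begin{proof}
The function $G(y)=(y\log y-y+1)/(\sqrt y-1)^2$ is increasing. Indeed, its
numerator, as a function of $t=\sqrt y$, has a double zero at $t=1$ and the
increasing second derivative $4\log t+4$. Also
$G(y)\leq\log y-1+Cy^{-1/2}\log y$ for $y\geq2$.

Let $w=nu$ and $M=n\max(1-q,1/2)$, so that $w\leq M$. Under the uniform measure,
$\E w=1$ and $\E(\sqrt w-\sqrt s)^2=1-s$. Therefore
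\begin{align*}
 \log n-H(u)&=\log s+1-s+\E\big[G(w/s)(\sqrt w-\sqrt s)^2\big]\\
 &\leq\log s+(1-s)\big(1+G(M/s)\big)\\
 &\leq s\log s+(1-s)\big(\log M+C\sqrt{s/n}\,\log n\big),
\end{align*}
where we used $1/n\leq s\leq1$. To finish, note that $s\log s\leq-s(1-s)$, that
$\log M\leq\log n-q/2$, and that $C\sqrt{s/n}\log n\leq s+C^2n^{-1}\log^2n$.
\end{proof}

From now on $X_\kappa$ is either $S_n$ or a slice with $p\in[p_0,1-p_0]$. The
\emph{predecessor} of $S_n$ is $S_{n-1}$. The predecessors of $(k,m)$ are
$(k-1,m)$ and $(k,m-1)$. Call $\kappa$ \emph{stationary} if
\[
 \Theta(\kappa)\geq\Theta(\kappa')-\frac{\log^4n}n
 \qquad\text{for every predecessor }\kappa'.
\]
Call a non-uniform $\mu$ \emph{almost extremal} if
$\Ent(\mu)\geq(D\tau-1/n)\,\cE(\mu)/D$. Such measures exist by \eqref{eq:tau}.

The next proposition says that either the excess falls at a definite rate, or
almost extremal measures are confined.

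\begin{proposition}\label{prop:confinement}
We have $0\leq\Theta(\kappa)\leq C\log^3n$. If $n$ is large and $\kappa$ is
stationary, then every almost extremal $\mu$ satisfies $Q(\mu)\leq C\log^4n$.
\end{proposition}

\begin{proof}
Put $e=\cE(\mu)/D$ and $\delta=n^{-1}\log^4n$.

\smallskip\noindent\emph{Step (a): the symmetric group.}
Write $\Theta_n$ for the excess, and let $\mu$ be any probability measure. Put
$e_i=\cE_i/(n-1)$, so that $e$ is the average of the $e_i$. Let $u^i$ be the law
of $x_i$. Apply the chain rule to $x_i$, whose fibres are copies of $S_{n-1}$,
and average over $i$. This gives
\begin{equation}\label{eq:recSn}
 \Ent(\mu)\leq\big(\log(n-1)!+\Theta_{n-1}\big)e
 +\frac1n\sum_i\big(\log n-H(u^i)\big).
\end{equation}
Exchanging the letters $a$ and $b$ maps $\{x_i=a\}$ onto $\{x_i=b\}$, along edges
that change position $i$. So \eqref{eq:subadd} gives
\[
 \cE_i\geq\sum_{a<b}\Big(\sqrt{u^i_a}-\sqrt{u^i_b}\Big)^2
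 =n-\Big(\sum_a\sqrt{u^i_a}\Big)^2.
\]
Thus $1-s\leq e_i$ when Lemma~\ref{lem:complete} is applied to $u^i$.

Next let $\cE_{jk}=\frac12\norm{f-f^{jk}}^2$, where $f=\sqrt\mu$ and $f^{jk}$ is
obtained by exchanging positions $j$ and $k$. The relation $(jk)=(ij)(ik)(ij)$
and the triangle inequality give $\cE_{jk}\leq6\cE_{ij}+3\cE_{ik}$. Summing over
$j,k$ yields $e\leq9e_i$ for every $i$. Inserting these facts in
\eqref{eq:recSn}, we find
\[
 \Ent(\mu)\leq\Big(\log n!+\Theta_{n-1}+\frac{C\log^2n}n-\frac{Q(\mu)}{18n}\Big)e.
\]
Dropping $Q$ gives $\Theta_n\leq\Theta_{n-1}+Cn^{-1}\log^2n$, and hence
$\Theta_n\leq C\log^3n$. In the stationary case, for almost extremal $\mu$, the
left side is at least $(\log n!+\Theta_{n-1}-2\delta)e$. Since $e>0$, it follows
that $Q(\mu)\leq C\log^4n$.

\smallskip\noindent\emph{Step (b): slices.}
The bound on $\Theta$ is contained in \eqref{eq:Thetatwo}. In the stationary
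case, for almost extremal $\mu$, formulas \eqref{eq:rectwo} and \eqref{eq:binom}
give
\[
 h(p)-\bar h\geq(h(p)-2\delta)e>0.
\]
In particular $\sigma<1$, by Lemma~\ref{lem:meanfield}. Lemma~\ref{lem:energy}
gives $1-\sigma\leq(1+C/n)e$. Hence
\[
 (1-\sigma)(h(p)-C\delta)\leq h(p)-\bar h\leq(1-\sigma)(h(p)-c\sigma).
\]
Comparing the two ends shows that $\sigma\leq C\delta$. The left inequality then
shows that $\bar h\leq C\delta$. Since $\min(u,1-u)\leq h(u)$, we conclude that
$Q(\mu)\leq n\bar h\leq C\log^4n$.
\end{proof}

\section{Localization and closure}

A confined measure may still have a small distant component, and such a component
can carry much entropy. We remove it by the IMS localization formula \cite{CFKS}.
The distant part is estimated by the unknown optimal constant itself.

\begin{lemma}\label{lem:localization}
Let $\alpha=1/\tau(\kappa)$, let $\mu$ be almost extremal, and let
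$K\geq\max\{4Q(\mu),1\}$. Then
\[
 \alpha\Theta(\kappa)\leq\cM_{2K}(\alpha)+2+\frac{10\norm{A_{2K+2}}}{K^2}.
\]
\end{lemma}

\begin{proof}
In both families $\alpha\leq D/\log|X|\leq n$. So \eqref{eq:F} gives
$\cF_\alpha(\mu)\geq\alpha\Theta-1$.

Choose a most likely letter at each position. The resulting word, which need not
belong to $X$, has expected Hamming distance $Q(\mu)$ from a sample of $\mu$.
Some $x_0\in X$ therefore lies within distance $Q(\mu)$ of it. With this centre,
$\E\ell\leq2Q(\mu)$, and so $\mu\{\ell\leq K\}\geq1/2$.

Let $\vartheta$ be $0$ for $\ell\leq K$, $\pi/2$ for $\ell\geq2K$, and affine in
$\ell$ in between. Define probability measures $\mu',\mu''$ by
\[
 w\mu'=\mu\cos^2\vartheta,\qquad(1-w)\mu''=\mu\sin^2\vartheta.
\]
Then $w\geq1/2$, and $\mu'$ is supported in $\{\ell\leq2K\}$. If $w=1$, the
terms with $\mu''$ are absent. Along an edge, $\vartheta$ changes by at most
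$\pi/K$, and it changes only inside $\{\ell\leq2K+2\}$. Consequently
\begin{align*}
 \lambda(\mu)-w\lambda(\mu')-(1-w)\lambda(\mu'')
 &=2\sum_{\{x,y\}}\big(1-\cos(\vartheta(x)-\vartheta(y))\big)\sqrt{\mu(x)\mu(y)}\\
 &\leq\frac{5\norm{A_{2K+2}}}{K^2}.
\end{align*}
Concavity gives $H(\mu)\geq wH(\mu')+(1-w)H(\mu'')$. Using \eqref{eq:F} for
$\mu''$, we get
\[
 \alpha\Theta-1\leq w\cM_{2K}(\alpha)+(1-w)\alpha\Theta
 +\frac{5\norm{A_{2K+2}}}{K^2}.
\]
Rearranging and dividing by $w$ proves the lemma.
\end{proof}

We can now match the upper and lower bounds.

\begin{proof}[Proof of Theorem~\ref{thm:corrections}]
Let $\alpha=1/\tau=D/(\log|X|+\Theta)$. By Stirling's formula and the first part
of Proposition~\ref{prop:confinement},
\begin{equation}\label{eq:alpha}
 2\alpha=\frac n{\log n-1}\Big(1+O\Big(\frac{\log^2n}n\Big)\Big)
 \ \text{ on }S_n,\qquad
 \alpha=\frac{np(1-p)}{h(p)}(1+o(1))\ \text{ on slices}.
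\end{equation}

\smallskip\noindent\emph{Step (a): the main terms and the lower bounds.}
On $S_n$, the number $z$ of Lemma~\ref{lem:omega} satisfies
$z=z_n+O(n^{-1}\log^2n)$, by \eqref{eq:alpha}. Therefore
\[
 \frac{D\omega(\alpha)}\alpha=\frac{D(2z-1)}{4\alpha^2z^2}+O(D\alpha^{-4})
 =\gamma_n+O(n^{-1/2}).
\]
Put $t=\log n$. The equation for $z_n$ gives $z_n=t+t^{-1}+O(t^{-2})$, which
yields the expansion in \eqref{eq:gamma}. It also gives $dz_n/dt=1+O(t^{-2})$.
Hence $d\gamma_n/dt=1+O(1/t)$, and $\gamma_n$ is eventually increasing. On
slices,
\[
 \frac D{2\alpha^2\log n}=\frac{h(p)^2+o(1)}{2p(1-p)\log n}.
\]
By \eqref{eq:F}, $\alpha\Theta\geq\max\cF_\alpha$. So
Propositions~\ref{prop:localSn} and~\ref{prop:localBL} give the lower bounds in
\eqref{eq:Sn} and \eqref{eq:BL}.

\smallskip\noindent\emph{Step (b): the upper bounds in the stationary case.}
By Proposition~\ref{prop:confinement}, Lemma~\ref{lem:localization} applies with
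$K=n^{1/5}$ on $S_n$ and with $K=\log^6n$ on slices. On $S_n$ it gives, together
with Proposition~\ref{prop:localSn},
\[
 \alpha\Theta\leq D\omega(\alpha)+O(n^{7/10})+O(nK^{-3/2})
 =D\omega(\alpha)+O(n^{7/10}).
\]
Thus $\Theta\leq\gamma_n+O(n^{-1/4})$. On slices it gives, together with
Proposition~\ref{prop:localBL},
\[
 \alpha\Theta\leq(1+o(1))\frac D{2\alpha\log n}+O\Big(\frac n{\log^6n}\Big).
\]
The first term has order $n/\log n$, so this is the upper bound in \eqref{eq:BL}.

\smallskip\noindent\emph{Step (c): the general case.}
If $\kappa$ is not stationary, then some predecessor has an excess larger by more
than $n^{-1}\log^4n$. Pass to that predecessor, and repeat. The excess always
lies in $[0,C\log^3n]$. So after $O(n/\log n)$ steps we reach a stationary
$\kappa'$, of length $n'=(1-o(1))n$, with $\Theta(\kappa)\leq\Theta(\kappa')$.

On $S_n$, Step~(b) and the monotonicity of $\gamma_n$ give
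$\Theta(\kappa)\leq\gamma_{n'}+O(n^{-1/4})\leq\gamma_n+O(n^{-1/4})$. On slices,
the density of $\kappa'$ is $p+o(1)$, and Step~(b) applies with $p_0/2$ in place
of $p_0$. This completes the proof.
\end{proof}

\section{Scope and further questions}

Identity \eqref{eq:iso} holds for every $n$, while our results on $\tau$ are
asymptotic. We do not compute $\tau(\kappa)$ for a given $n$, and we do not prove
that its extremal measures are unique up to symmetry. The proof suggests that,
for large $n$, every extremal on $S_n$ is a translate of a class function. The
first correction for a general multislice also remains open. It would require a
stable form of Proposition~\ref{prop:cluster}, together with an analysis of ties
in \eqref{eq:rho}.

Proposition~\ref{prop:cluster} uses only the symmetry, convexity and homogeneity
of $\psi$. It therefore applies also to the two-point entropy studied in
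\cite{BC}, and reduces that inequality on all multislices to the case of two
letters.

\end{document}
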